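\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{DenseThm}{Theorem \ref{Dense}}
\newtheorem*{RegularThm}{Theorem \ref{Regular}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\claim}[2]{\smallskip\par{\bf Claim #1.}~{\it #2}~~}

\begin{document}
\title{Proper 1-2-3 labelings with small label sum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that if $G$ has $m$ edges, none of them isolated, then its edges can be
labeled with $1$, $2$, and $3$ so that adjacent vertices get distinct sums and
the labels add up to at most $2m$.  This bound is tight, and it confirms a
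conjecture of Bensmail, Fioravantes, and Nisse.  When larger labels are allowed
and the average degree tends to infinity, we improve the bound to $(3/2+o(1))m$,
which is asymptotically best possible.  For regular graphs, we reach this better
bound with only the labels $1$, $2$, and $3$.
\end{abstract}

\section{Introduction}
Label the edges of a graph with positive integers, and give each vertex the sum
of the labels on its edges.  The labeling is \emph{proper} if adjacent vertices
get different sums.  No labeling separates the ends of an isolated edge, so we
consider only graphs without such edges; these are called \emph{nice}.
Karo\'nski, {\L}uczak, and Thomason~\cite{KLT} conjectured that three labels are
always enough, and twenty years later Keusch proved their 1-2-3 Conjecture.

\begin{thm}[Keusch~\cite{Keusch}]
\label{KeuschThm}
Every nice graph has a proper labeling with labels in $\{1,2,3\}$.
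\end{thm}

Replacing each edge labeled $i$ with $i$ parallel edges turns a proper labeling
into a multigraph in which neighbors have different degrees.  The number of
edges of this multigraph is the sum of all the labels, which we call the
\emph{cost} of the labeling.  Bensmail, Fioravantes, and Nisse asked how small
the cost can be made.

\begin{conj}[Bensmail--Fioravantes--Nisse~\cite{BFN}]
\label{BFNConj}
Every nice graph with $m$ edges has a proper labeling of cost at most $2m$.
\end{conj}

They verified the conjecture for several classes of graphs.  For arbitrary
graphs, the best previous bound that we know is the value $3m$ given by
Theorem~\ref{KeuschThm}; see~\cite[Section~3.1]{Walks}.  We prove
Conjecture~\ref{BFNConj}, and we do so without enlarging the set of labels.

\begin{thm}
\label{Main}
Every nice graph with $m$ edges has a proper labeling with labels in $\{1,2,3\}$
and cost at most $2m$.
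\end{thm}

Equivalently, label 3 need never be used more often than label 1.
Theorem~\ref{Main} is tight.  A labeling of a cycle is proper exactly when, for
each edge, the two edges next to it get different labels.  So the edges of
$C_3$ and of $C_6$ split into triples with distinct labels, and every proper
labeling of a disjoint union of these cycles costs at least $2m$.

These examples are sparse, which raises the question of what happens in denser
graphs.  In a proper labeling of $K_n$ the sums are distinct and each is at
least $n-1$.  Thus they add up to at least $3\binom n2$, and the cost is at least
$3m/2$.  Our second theorem shows that complete graphs are asymptotically the
most expensive.

\begin{thm}
\label{Dense}
Every nice graph with $m$ edges and average degree $d\ge 3$ has a proper
labeling of cost at most $\bigl(\frac32+9\sqrt{(\ln d)/d}\,\bigr)m$.
\end{thm}

The labels in Theorem~\ref{Dense} may exceed 3, and we do not know whether this
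can always be avoided.  For regular graphs it can.

\begin{thm}
\label{Regular}
If $d$ is sufficiently large, then every $d$-regular graph with $n$ vertices and
$m$ edges has a proper labeling with labels in $\{1,2,3\}$ that costs at most
$\frac32m+81n\ln d$ and uses label $3$ on at most $54n\ln d$ edges.
\end{thm}

Bensmail, Fioravantes, and Mc~Inerney~\cite{BFM} conjectured that in
Theorem~\ref{KeuschThm} label 3 is needed on at most a third of the edges.
Theorem~\ref{Regular} confirms this for regular graphs of large degree.  For
general graphs, Theorem~\ref{Main} gives only the fraction one half.

The proof of Theorem~\ref{Main} is short.  In Section~\ref{polynomials} we use a
polynomial to show that every proper labeling of cost more than $2m$ can be
lowered to another proper labeling.  Getting the constant $3/2$ takes more work,
since nearly every increase of a label must now be useful at both ends of its
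edge.  In Section~\ref{realizing} we arrange this by first choosing the sums and
then finding a subgraph whose degrees nearly realize them.  The remaining errors
are passed to a small set of vertices, which we repair last.  This proves
Theorem~\ref{Dense} in Section~\ref{dense-graphs} and Theorem~\ref{Regular} in
Section~\ref{regular-graphs}.

\subsection{Definitions}
All graphs are finite and simple.  For $S\subseteq V(G)$, let $N(S)$ be the set
of vertices with a neighbor in $S$, let $d_S(v)$ be the number of neighbors of
$v$ in $S$, and let $e(S)$ be the number of edges of $G[S]$.  For disjoint sets
$S$ and $T$, let $e(S,T)$ count the edges between them.  If $H\subseteq E(G)$,
then $d_H(v)$ is the number of edges of $H$ containing $v$.

A \emph{labeling} is a map $\ell$ from $E(G)$ to the positive integers.  The
\emph{sum} of a vertex $v$ is $\sigma_\ell(v)=\sum_{e\ni v}\ell(e)$.  An edge
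$uv$ is \emph{good} if $\sigma_\ell(u)\ne\sigma_\ell(v)$.  Let
$\IN=\{0,1,2,\ldots\}$.  For $s,t\in\IN^k$, we write $s\le t$ if $s_i\le t_i$ for
all $i$, and we put $|t|=\sum_i t_i$.

\subsection{Lowering Labels with Polynomials}
\label{polynomials}
Alon and Tarsi~\cite{AT} studied colorings through a polynomial with one linear
factor for each edge.  Bartnicki, Grytczuk, and Niwczyk~\cite{BGN} introduced the
corresponding polynomial for proper labelings.  Usually a nonzero coefficient is
used to find a point where the polynomial does not vanish.  In our setting
Theorem~\ref{KeuschThm} supplies the point, and we only need to move it toward
the origin.  The next lemma does this.  It is a form of the theorem of Alon and
F\"uredi~\cite{AF} on polynomials that vanish at all but one point of a grid.

\begin{lem}
\label{Lower}
Let $g\in\mathbb{R}[x_1,\ldots,x_k]$ and $a\in\IN^k$.  If $g(a)\ne0$, then there
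is $t\in\IN^k$ such that $t\le a$, $g(t)\ne0$, and $|t|\le\deg(g)$.
\end{lem}
\begin{proof}
Among all $t\in\IN^k$ with $t\le a$ and $g(t)\ne0$, choose one minimizing $|t|$.
Let $D_i$ be the operator that sends a polynomial $f$ to
$f(x_1,\ldots,x_i+1,\ldots,x_k)-f(x_1,\ldots,x_k)$, and let
$h=D_1^{t_1}\cdots D_k^{t_k}g$.  Expanding gives
\[
h(0)=\sum_{s\le t}(-1)^{|t|-|s|}\binom{t_1}{s_1}\cdots\binom{t_k}{s_k}\,g(s).
\]
By our choice of $t$, only the term with $s=t$ survives, so $h(0)=g(t)\ne0$.
Each $D_i$ kills constants and lowers the degree of every other polynomial.
Since $h\ne 0$, we get $|t|\le\deg(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $G$ be a nice graph with $m$ edges.  Take a variable $x_e$ for each edge $e$,
and let
\[
g=\prod_{uv\in E(G)}\Bigl(\sum_{e\ni u}(1+x_e)-\sum_{e\ni v}(1+x_e)\Bigr),
\]
where the ends of each edge are ordered arbitrarily.  Now $\deg(g)\le m$, and for
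$t\in\IN^{E(G)}$ the labeling $e\mapsto 1+t_e$ is proper if and only if
$g(t)\ne0$.  By Theorem~\ref{KeuschThm}, some $a\in\{0,1,2\}^{E(G)}$ has
$g(a)\ne0$.  Let $t$ be given by Lemma~\ref{Lower}.  The labeling
$e\mapsto1+t_e$ is proper, its labels lie in $\{1,2,3\}$, and its cost is
$m+|t|\le2m$.
\end{proof}

If labels may be arbitrarily large, then the same argument repairs any chosen
set of edges, at a cost of one per edge.

\begin{cor}
\label{Repair}
Let $\ell$ be a labeling of $G$, and let $F,K\subseteq E(G)$.  Suppose that for
each $uv\in K$, some edge of $F$ contains exactly one of $u$ and $v$.  Then we
can make every edge of $K$ good by raising labels on $F$ by a total of at most
$|K|$.
\end{cor}
\begin{proof}
Give each $e\in F$ the label $\ell(e)+x_e$.  For each $uv\in K$, the difference
of the sums at $u$ and $v$ is now a polynomial of degree exactly 1.  The product
$g$ of these differences is a nonzero polynomial of degree $|K|$.  Hence
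$g(a)\ne0$ for some $a\in\IN^F$, and we apply Lemma~\ref{Lower}.
\end{proof}

\section{Realizing a Coloring by a Subgraph}
\label{realizing}
Przyby{\l}o and Wo\'zniak~\cite{PW} conjectured that labels 1 and 2 suffice when
each vertex also gets a label, which is added to its sum.  Deng and Qiu~\cite{DQ}
proved this 1-2 Conjecture.  We need a version of their theorem that bounds the
cost and lets vertices skip forbidden sums.  The idea of fixing the sums in
advance, by repeatedly taking an independent set of maximum weight, is theirs.
We give a complete proof of the version that we use.

Suppose each vertex $v$ has a list $L(v)$ of positive integers, possibly
infinite.  The \emph{rank} of $q\in L(v)$, written $\rho_v(q)$, is the number of
elements of $L(v)$ less than $q$.

\begin{lem}
\label{Realize}
Let $G$ be a graph, and suppose $|L(v)|>d(v)$ for all $v\in V(G)$.  There are a
proper vertex coloring $c$, with $c(v)\in L(v)$ for all $v$, and a set
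$H\subseteq E(G)$ such that the ranks $r(v)=\rho_v(c(v))$ satisfy
\begin{enumerate}
\item[(1)] $\sum_{v}r(v)\le|E(G)|$; and
\item[(2)] $r(v)-1\le d_H(v)\le r(v)$ for all $v\in V(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
We first construct $c$.  For $q=1,2,\ldots$ in turn, let $U_q$ be the set of
uncolored vertices $v$ with $q\in L(v)$.  For $S\subseteq U_q$, let
$w_q(S)=\sum_{v\in S}\rho_v(q)$.  Choose an independent set $I_q\subseteq U_q$
that maximizes $w_q(I_q)$ and, subject to this, is as large as possible.  Give
color $q$ to each vertex of $I_q$.

\claim{1}{Every vertex gets a color, and (1) holds.}
Since ranks are nonnegative, $I_q$ is a maximal independent set in $G[U_q]$.  So
each time $v$ passes over a color in its list, some neighbor of $v$ takes that
color.  This happens at most $d(v)$ times, so $v$ is colored.  Further, $r(v)$ is
at most the number of neighbors of $v$ with smaller color.  Summing over $v$
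gives~(1).

\claim{2}{If $S\subseteq U_q\setminus I_q$ is independent, then
$w_q(S)\le w_q(N(S)\cap I_q)$.}
Otherwise, $(I_q\setminus N(S))\cup S$ is an independent subset of $U_q$ with
more weight than $I_q$.

\smallskip
Now we construct $H$, starting from the empty set and only adding edges.  A
vertex $v$ is \emph{short} whenever $d_H(v)\le r(v)-2$.  An edge $uv$ with
$c(u)<c(v)$ is a \emph{down edge} of $v$ and an \emph{up edge} of $u$.  We hold
one round for each $q$, in decreasing order, from the largest color used down
to~1.  A vertex $v$ is \emph{due} in round $q$ if $q\in L(v)$ and
$1\le\rho_v(q)\le r(v)-1$; such a vertex lies in $U_q\setminus I_q$.  A vertex is
\emph{waiting} if it is due in the current round, is short, and has not yet
gained a down edge in this round.  Round $q$ has two steps.
\begin{enumerate}
\item[(a)] As long as two waiting vertices are joined by an edge outside $H$, add
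such an edge to $H$.  Let $W$ be the set of vertices still waiting when this
process stops.
\item[(b)] For each $v\in W$, add to $H$ one edge from $v$ to $I_q$, so that each
$u\in I_q$ gets at most $r(u)$ of these edges.
\end{enumerate}
Each edge added before step (b) of round $q$ has both ends of color greater than
$q$.  So when this step begins, no edge of $H$ meets $I_q$.  In particular, the
edges added in (b) are new, and after (b) no vertex is waiting.  We must show
that (b) is possible.  Assume that all earlier rounds have been completed, and
consider the moment when step (a) of round $q$ ends.

\claim{3}{Each $v\in W$ has at most $\rho_v(q)-1$ neighbors in $W$ with color
greater than $c(v)$.}
Vertex $v$ was due in exactly $r(v)-1-\rho_v(q)$ earlier rounds.  It is short
now, so it was short throughout those rounds.  Since it was not waiting when they
ended, it gained a down edge in each.  Thus the number of up edges of $v$ in $H$
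is at most
\[
(r(v)-2)-(r(v)-1-\rho_v(q))=\rho_v(q)-1.
\]
Since step (a) has ended, every edge of $G[W]$ is in $H$.  The claim follows.

\claim{4}{Step (b) is possible.}
Fix $X\subseteq W$.  Repeatedly select a remaining vertex $v$ of $X$ with least
color, and discard $v$ and its remaining neighbors.  Those neighbors all have
color greater than $c(v)$, so by Claim~3 this discards at most $\rho_v(q)$
vertices.  The selected vertices form an independent set $S\subseteq X$ with
$w_q(S)\ge|X|$.  Now Claim~2 gives
\[
|X|\le w_q(S)\le w_q(N(S)\cap I_q)\le\sum_{u\in N(X)\cap I_q}r(u).
\]
Replace each $u\in I_q$ by $r(u)$ copies.  By Hall's Theorem, we can match $W$
into these copies, and this matching gives the edges for (b).

\claim{5}{After the last round, (2) holds.}
Fix a vertex $v$.  It has no edges in $H$ before step (b) of round $c(v)$, and it
gains at most $r(v)$ in that step.  Later it gains edges one at a time, and only
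while it is short.  So $d_H(v)\le r(v)$.  If $v$ is short at the end, then
$r(v)\ge2$, and $v$ gained a down edge in each of the $r(v)-1$ rounds in which it
was due.  But then $d_H(v)\ge r(v)-1$, a contradiction.
\end{proof}

\section{Graphs with Large Average Degree}
\label{dense-graphs}
In this section we prove Theorem~\ref{Dense}.  Raising each label on $H$ by 1 may
leave a vertex below the color that Lemma~\ref{Realize} chose for it.  We make up
the difference on an edge leading to a reserved set of vertices.  Reserved sets
play a similar role in the proofs of Przyby{\l}o~\cite{Przybylo} and
Keusch~\cite{Keusch}.

\subsection{Labeling with a reserve}
\begin{defn}
A \emph{reserve} in $G$ is a set $R\subseteq V(G)$, possibly empty, such that
each component of $G[R]$ has at least three vertices.
\end{defn}

\begin{lem}
\label{UseReserve}
Let $G$ be a nice graph with $n$ vertices and $m$ edges.  Let $R$ be a reserve,
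and let $B=N(R)\setminus R$.  Then $G$ has a proper labeling of cost at most
\[
\tfrac32m+\tfrac12\bigl(m-e(B)+n\bigr).
\]
\end{lem}
\begin{proof}
Let $A=V(G)\setminus(R\cup B)$; no edge joins $A$ to $R$.  Give every edge
label~1.  We raise labels in three stages, which fix the sums on $A$, $B$, and
$R$, in that order.

\claim{1}{We can make all edges of $G[A]$ good by raising labels by a total of at
most $e(A)$.}
Apply Corollary~\ref{Repair}, where $K=E(G[A])$ and $F$ is the set of edges
meeting $A$.  Its hypothesis holds because $G$ has no isolated edge.

\claim{2}{Next, without changing sums on $A$, we can make good all edges inside
$B$ and all edges between $A$ and $B$, by raising labels by a total of at most
$\frac12(e(B)+n)+e(A,B)$.}
For $v\in B$, let $s(v)$ be its current sum.  Let $L(v)$ consist of all integers
at least $s(v)$ that are not the sum of any neighbor of $v$ in $A$.  Apply
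Lemma~\ref{Realize} to $G[B]$ to get $c$, $r$, and $H$.  By the definition of
$L(v)$,
\[
r(v)\le c(v)-s(v)\le r(v)+d_A(v).
\]
Raise the label of each edge of $H$ by 1.  Then, for each $v\in B$, choose one
edge from $v$ to $R$ and raise its label by $c(v)-s(v)-d_H(v)$.  This amount is
nonnegative, since $d_H(v)\le r(v)$.  Each $v\in B$ now has sum $c(v)$, so the
required edges are good.

Let $z=\sum_{v\in B}(r(v)-d_H(v))$.  Lemma~\ref{Realize} gives $z\le n$ and
$2|H|+z\le e(B)$.  So the total increase is at most
$|H|+z+e(A,B)\le\frac12(e(B)+n)+e(A,B)$.

\claim{3}{Finally, without changing sums on $A\cup B$, we can make good all edges
meeting $R$, by raising labels by a total of at most $e(R)+e(B,R)$.}
Apply Corollary~\ref{Repair}, where $F=E(G[R])$ and $K$ is the set of edges
meeting $R$.  To check its hypothesis, let $uv\in K$ with $u\in R$.  If
$v\notin R$, then any edge of $G[R]$ at $u$ will do.  If $v\in R$, then the
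component of $G[R]$ containing $uv$ has a third vertex, so some edge of $G[R]$
leaves $\{u,v\}$.

\smallskip
The resulting labeling is proper.  Since $m=e(A)+e(A,B)+e(B)+e(B,R)+e(R)$, its
cost is at most $2m-\frac12e(B)+\frac12n$, which equals the stated bound.
\end{proof}

\subsection{Finding a reserve}
By Lemma~\ref{UseReserve}, we want a reserve whose outside neighbors span almost
all the edges.  A random choice works, once we discard the sparse part of the
graph.

\begin{lem}
\label{FindReserve}
Let $G$ have $n$ vertices and $m$ edges, and let $k\ge2$ be an integer.  Then $G$
has a reserve $R$ such that the set $B=N(R)\setminus R$ satisfies
\[
m-e(B)\le kn+\frac{6(1+\ln k)}{k}\,m.
\]
\end{lem}
\begin{proof}
Repeatedly delete a vertex whose current degree is at most $k$, and let $C$ be
the set of vertices that remain.  At most $kn$ edges have an end outside $C$, and
each vertex of $C$ has at least $k+1$ neighbors in $C$.

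Let $p=(\ln k)/k$.  Form sets $X_1,X_2,X_3\subseteq C$ by putting each vertex of
$C$ in each $X_i$ with probability $p$, all independently.  Let
$X=X_1\cup X_2\cup X_3$, and let $R$ be the set of vertices in components of
$G[X]$ of order at least 3.  So $R$ is a reserve.

Fix $v\in C$, and reveal the three sets in order.  Look for a neighbor
$u_1\in X_1$ of $v$, then a neighbor $u_2\in X_2$ of $u_1$, and then a neighbor
$u_3\in X_3\setminus\{u_1\}$ of $u_2$.  Each step has at least $k$ candidates.
So, given the earlier steps, it fails with probability at most
$(1-p)^k\le1/k$.  If all three steps succeed, then $u_1u_2u_3$ is a path in
$G[X]$, so $u_1\in R$ and $v\in N(R)$.  Also,
$\Pr(v\in R)\le\Pr(v\in X)\le3p$.  Hence
\[
\Pr(v\notin B)\le\frac3k+3p=\frac{3(1+\ln k)}{k}.
\]
Thus each edge of $G[C]$ has an end outside $B$ with probability at most
$6(1+\ln k)/k$.  The lemma follows by linearity of expectation.
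\end{proof}

The two lemmas together yield the bound promised in the introduction.

\begin{DenseThm}
Every nice graph with $m$ edges and average degree $d\ge 3$ has a proper
labeling of cost at most $\bigl(\frac32+9\sqrt{(\ln d)/d}\,\bigr)m$.
\end{DenseThm}
\begin{proof}
Let $k=\lceil\sqrt{d\ln d}\,\rceil$; since $d\ge3$, we have $2\le k\le d$.  The
graph has $n=2m/d$ vertices.  So Lemmas~\ref{UseReserve} and~\ref{FindReserve}
give a proper labeling of cost at most
\[
\Bigl(\frac32+\frac{k+1}{d}+\frac{3(1+\ln k)}{k}\Bigr)m.
\]
Since $k+1\le3\sqrt{d\ln d}$, the middle term is at most $3\sqrt{(\ln d)/d}$.
Since $1+\ln k\le2\ln d$, the last term is at most $6\sqrt{(\ln d)/d}$.
\end{proof}

\section{Regular Graphs}
\label{regular-graphs}
Large labels arise in Lemma~\ref{UseReserve} from the set $A$ and from repairing
the edges that meet $R$.  In a regular graph we can make $A$ empty.  We can also
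keep every sum on $R$ above every sum on $B$, a separation of the kind used
in~\cite{Przybylo}.  This leaves only the edges inside $R$.  For these we use the
following case of a theorem of Koutsoutis and Koutsoutis, which rests on the
proof of Saxton's permanent conjecture by Wu and Yang~\cite{WY}.

\begin{thm}[{\cite[Theorem 3.4]{KK}}]
\label{Offsets}
For every nice graph $G$ and every function $b:V(G)\to\mathbb{R}$, there is a
labeling $\ell$ with labels in $\{1,2,3\}$ such that
$b(u)+\sigma_\ell(u)\ne b(v)+\sigma_\ell(v)$ for all $uv\in E(G)$.
\end{thm}

\begin{RegularThm}
If $d$ is sufficiently large, then every $d$-regular graph with $n$ vertices and
$m$ edges has a proper labeling with labels in $\{1,2,3\}$ that costs at most
$\frac32m+81n\ln d$ and uses label $3$ on at most $54n\ln d$ edges.
\end{RegularThm}
\begin{proof}
Let $G$ be such a graph.

\claim{1}{There is $R\subseteq V(G)$ with $18\ln d\le d_R(v)\le54\ln d$ for all
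$v\in V(G)$.}
Put each vertex in $R$ independently with probability $(36\ln d)/d$.  By the
Chernoff bound, the condition at a given vertex fails with probability at most
$2e^{-(36\ln d)/12}=2d^{-3}$.  Each of these bad events is mutually independent
of all but at most $d(d-1)$ of the others.  For large $d$ we have
$e\cdot2d^{-3}\cdot d^2\le1$, so the Lov\'asz Local Lemma~\cite{AS} gives $R$.

\smallskip
Let $B=V(G)\setminus R$ and $h=\lceil d/(18\ln d)\rceil$.

\claim{2}{We can choose for each $v\in B$ an edge $e_v$ from $v$ to $R$, so that
each vertex of $R$ lies in at most $h$ chosen edges.}
Each $X\subseteq B$ sends at least $18|X|\ln d$ edges to $R$, and each vertex of
$R$ receives at most $d$ of them.  So $h\,|N(X)\cap R|\ge|X|$, and the claim
follows from Hall's Theorem.

\smallskip
Give label 2 to each edge $e_v$, label 3 to each other edge between $B$ and $R$,
and label 1 to each edge of $G[B]$.  For $v\in B$, let $s(v)$ be its current sum
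and let $L(v)=\{s(v),s(v)+1,\ldots\}$.  Apply Lemma~\ref{Realize} to $G[B]$ to
get $c$, $r$, and $H$; here $c(v)=s(v)+r(v)$.  Raise each label on $H$ to 2, and
raise the label of $e_v$ to 3 whenever $d_H(v)=r(v)-1$.  Each $v\in B$ now has
sum $c(v)$, so every edge of $G[B]$ is good.

By Claim~1, $G[R]$ has minimum degree at least 2, so it is nice.  For $u\in R$,
let $b(u)$ be the sum of the labels on the edges from $u$ to $B$.  Label $G[R]$
by Theorem~\ref{Offsets}.  This makes every edge of $G[R]$ good and changes no
sum on $B$.

\claim{3}{Every edge between $B$ and $R$ is good.}
Labels inside $B$ are at most 2, so each vertex of $B$ has sum at most
$2d+54\ln d$.  Each vertex of $R$ has sum at least $3(d-54\ln d)-h=(3-o(1))d$.
For large $d$, the second bound exceeds the first.

\smallskip
Thus the labeling is proper.  Label 3 appears only on edges meeting $R$, and
there are at most $\sum_v d_R(v)\le54n\ln d$ of these.  Lemma~\ref{Realize} gives
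$2|H|\le\sum_{v\in B}r(v)\le e(B)$, so the labels on $G[B]$ add up to at most
$\frac32e(B)$.  Hence the cost is at most
\[
\tfrac32e(B)+3\bigl(m-e(B)\bigr)=\tfrac32m+\tfrac32\bigl(m-e(B)\bigr)
\le\tfrac32m+81n\ln d.\qedhere
\]
\end{proof}

\end{document}
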